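# A Short Proof of Commutativity for Valuations Monads on DCPO

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jia, Lindenhovius, Mislove and Zamdzhiev showed that completing the simple valuations in any K-category of d-spaces yields a commutative monad on the category of dcpo's. We give a short proof of this theorem that uses only the K-category axioms and Jones' basic results on valuations. If a valuation is approximated from below by simple ones, monotonicity of the integral gives one inequality in Fubini's equation. If both valuations are so approximated, symmetry gives the other. We also give an elementary proof of their stronger Fubini theorem, in which one valuation is arbitrary. Neither proof needs the Schröder–Simpson Theorem or Heckmann's description of point-continuous valuations.

## I. Introduction

Two independent random choices in a program should give the same result in either order. A monadic semantics validates this principle when its monad is *commutative*. In domain theory, probability is modelled by the valuations monad $\mathcal V$ of Jones and Plotkin [1], [2] on the category $\mathbf{DCPO}$, and commutativity amounts to a Fubini equation. The usual proof of that equation does not apply, because a Scott open subset of a product need not be a union of open rectangles. To our knowledge, it is still open whether $\mathcal V$ is commutative.

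Jia, Lindenhovius, Mislove and Zamdzhiev [3] got around this obstacle by passing to submonads. Their main theorem associates a commutative submonad of $\mathcal V$ with every K-category of d-spaces. Its three principal instances are called $\mathcal M$, $\mathcal W$ and $\mathcal P$. The case of $\mathcal M$ has a short proof. The general case is derived there from Heckmann's theorems on point-continuous valuations [4], the Schröder–Simpson representation theorem [5], and a monad on topological spaces constructed in [6], which is moved to $\mathbf{DCPO}$ along an adjunction. We show that all of these can be dispensed with.

### A. Our contributions

**Commutative monads.** We reprove [3, Theorems 8, 17 and 22] in full generality (Theorem 8 and Corollary 9). Call a valuation $\nu$ *inner* if each integral against $\nu$ is the supremum of the integrals against the simple valuations below $\nu$. The proof of commutativity consists of two observations.

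1. The inner valuations form a sober space, because suprema can be interchanged. Hence they contain every completion under consideration.
2. If $\nu$ is inner, then integrating against $\nu$ last gives at most what integrating against $\nu$ first gives. For two inner valuations, the two orders therefore agree.

**Fubini's equation.** The equation remains true when only one valuation lies in $\mathcal P$ [3, Theorem 21]. The monads do not need this, but we prove it too (Theorem 10), by approximating a Scott open set with finitely many rectangles.

We do not revisit the applications in [3] to Eilenberg–Moore algebras and to the language PFPC.

### B. Related work

The closest work is [3], and the statements we prove are theirs. Approximation from below by simple valuations is due to Heckmann [4, Theorems 2.4 and 5.5], and it appears for general K-completions in [6]. In [3], this approximation and monotonicity are used to show that an iterated integral is weakly continuous, so that the Schröder–Simpson Theorem can be applied. We obtain the approximation directly and deduce commutativity from it at once. We have not found this symmetry argument, or the rectangle argument of Appendix A, in the literature.

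Two other ingredients are known, and we include their short proofs. Sobriety of the space of valuations is [4, Proposition 5.1]. Our verification that the monad operations restrict follows [6] and [3].

Goubault-Larrecq, Jia and Théron [7] also give a short proof for $\mathcal M$, by comparing two Scott-continuous maps that agree on simple valuations. That argument does not reach $\mathcal P$, which can be strictly larger [8]. The monad $\mathcal Z$ of central valuations [9] has Fubini's equation built into its definition, but the inclusion $\mathcal P\subseteq\mathcal Z$ is imported there from [3]. Recently, Xu [10] proved Fubini's equation for all valuations on a restricted class of dcpo's. The theorems below concern all dcpo's.

## II. Commutative Monads for Probability

### A. Domain-theoretic and Topological Preliminaries

Throughout, $D$ and $E$ are dcpo's and $\sigma D$ is the Scott topology of $D$. A *sub-dcpo* is a subset closed under directed suprema. A *valuation* on $D$ is a Scott-continuous map $\nu\colon\sigma D\to[0,1]$ with $\nu(\emptyset)=0$ that is *modular*:
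$$\nu(O)+\nu(O')=\nu(O\cup O')+\nu(O\cap O').$$
The valuations form a dcpo $\mathcal VD$, with order and directed suprema given pointwise. The subset $\mathcal SD$ of *simple* valuations consists of the sums $\sum_{i=1}^n r_i\delta_{x_i}$ of Dirac valuations, where $n\ge0$, $r_i\ge0$ and $\sum_i r_i\le1$.

Let $\mathcal LD$ be the set of bounded Scott-continuous maps $D\to[0,\infty)$. For $h\in\mathcal LD$, put
$$\int h\,d\nu=\int_0^\infty\nu(h>t)\,dt .$$
We take the following standard facts from Jones' thesis [2].

- **(J1)** The integral is monotone in $h$ and in $\nu$. In $h$ it is additive and positively homogeneous, and it preserves suprema of uniformly bounded directed families. Moreover, $\int\chi_O\,d\nu=\nu(O)$ and $\int h\,d(\sum_i r_i\delta_{x_i})=\sum_i r_ih(x_i)$.
- **(J2)** $\mathcal V$ is a strong monad on $\mathbf{DCPO}$. Its unit, the Kleisli extension of $f\colon D\to\mathcal VE$, and its strength are
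$$\eta(x)=\delta_x,\qquad f^\dagger(\nu)(O)=\int_x f(x)(O)\,d\nu,\qquad \tau(x,\xi)=(y\mapsto\delta_{(x,y)})^\dagger(\xi).$$

For $U\in\sigma(D\times E)$, write $U_x=\{y\mid(x,y)\in U\}$ and $U^y=\{x\mid(x,y)\in U\}$. These sections are Scott open, and the maps $x\mapsto U_x$ and $y\mapsto U^y$ are Scott-continuous. The two double strengths of $\mathcal V$ send $(\nu,\xi)\in\mathcal VD\times\mathcal VE$ to valuations on $D\times E$, whose values at $U$ are the two sides of *Fubini's equation*
$$\int_x\xi(U_x)\,d\nu=\int_y\nu(U^y)\,d\xi. \tag{1}$$
A strong submonad of $\mathcal V$ is thus commutative exactly when (1) holds for its valuations. By (J1), equation (1) holds when $\nu=\sum_i r_i\delta_{x_i}$ is simple, since both sides equal $\sum_i r_i\,\xi(U_{x_i})$.

A nonempty subset $A$ of a space is *irreducible* if, whenever finitely many open sets each meet $A$, so does their intersection. A $T_0$ space is *sober* if each irreducible closed set is the closure of a point. It is a *d-space* if it is a dcpo in its specialization order and all its open sets are Scott open.

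We write $\mathcal V_wD$ for $\mathcal VD$ with the *weak topology*, generated by the sets $[O>r]=\{\nu\mid\nu(O)>r\}$. Subsets of $\mathcal VD$ carry the subspace topology. The closure of $\{\nu\}$ is ${\downarrow}\nu$, so this space is $T_0$ and its specialization order is the pointwise order. For $h\in\mathcal LD$, the map $\nu\mapsto\int h\,d\nu$ is lower semicontinuous on $\mathcal V_wD$. Indeed, it is the supremum over $n$ of the finite sums $2^{-n}\sum_{k\ge1}\nu(h>k2^{-n})$.

**Lemma 1.** *Let $A\subseteq\mathcal V_wD$ be irreducible, and put $\nu_A(O)=\sup_{\alpha\in A}\alpha(O)$. Then $\nu_A$ is a valuation, the closure of $A$ is ${\downarrow}\nu_A$, and*
$$\int h\,d\nu_A=\sup_{\alpha\in A}\int h\,d\alpha\qquad(h\in\mathcal LD). \tag{2}$$
*Consequently, a subspace $Y$ that contains $\nu_A$ for every irreducible $A\subseteq Y$ is sober. In particular, $\mathcal V_wD$ is sober.*

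*Proof.* Clearly $\nu_A(\emptyset)=0$, and $\nu_A$ is Scott-continuous as a supremum of Scott-continuous maps. By irreducibility, for any $O,O'$ and $\varepsilon>0$, a single $\alpha\in A$ comes within $\varepsilon$ of $\nu_A$ at both $O$ and $O'$. Hence
$$\nu_A(O)+\nu_A(O')=\sup_{\alpha\in A}\bigl(\alpha(O)+\alpha(O')\bigr).$$
The same holds for the pair $O\cup O'$, $O\cap O'$, so $\nu_A$ is modular.

Every subbasic neighbourhood of $\nu_A$ meets $A$, and by irreducibility so does every neighbourhood. Thus $\nu_A\in\overline A$. As $A\subseteq{\downarrow}\nu_A$, we get $\overline A={\downarrow}\nu_A$. In (2), lower semicontinuity now gives $\le$, and monotonicity gives $\ge$.

Finally, if $A$ is irreducible and closed in $Y$, then $A=Y\cap{\downarrow}\nu_A$, which is the closure of $\nu_A$ in $Y$. ∎

### B. Inner Valuations

**Definition 2.** A valuation $\nu\in\mathcal VD$ is *inner* if, for every $h\in\mathcal LD$,
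$$\int h\,d\nu=\sup\Bigl\{\int h\,ds\;\Big|\; s\in\mathcal SD,\ s\le\nu\Bigr\}.$$
We write $\mathcal ID$ for the set of inner valuations.

The inequality $\ge$ is automatic. The simple valuations below $\nu$ are not required to form a directed set.

**Lemma 3.** *$\mathcal ID$ is a sober subspace of $\mathcal V_wD$ containing $\mathcal SD$.*

*Proof.* A simple valuation is inner: take $s=\nu$. Let $A\subseteq\mathcal ID$ be irreducible. With $s$ ranging over simple valuations, (2) gives
$$\int h\,d\nu_A=\sup_{\alpha\in A}\ \sup_{s\le\alpha}\int h\,ds\ \le\ \sup_{s\le\nu_A}\int h\,ds .$$
So $\nu_A$ is inner, and Lemma 1 applies. ∎

The next proposition is the key step.

**Proposition 4.** *Let $\nu\in\mathcal ID$, $\xi\in\mathcal VE$ and $U\in\sigma(D\times E)$. Then*
$$\int_x\xi(U_x)\,d\nu\ \le\ \int_y\nu(U^y)\,d\xi .$$
*If $\xi$ is also inner, then (1) holds.*

*Proof.* Apply Definition 2 to $h(x)=\xi(U_x)$, then equation (1) for simple valuations, then monotonicity:
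$$\int_x\xi(U_x)\,d\nu=\sup_{s\le\nu}\int_x\xi(U_x)\,ds=\sup_{s\le\nu}\int_y s(U^y)\,d\xi\ \le\ \int_y\nu(U^y)\,d\xi .$$
If $\xi$ is inner, exchanging the roles of $(D,\nu)$ and $(E,\xi)$ gives the opposite inequality. ∎

### C. The Monads

**Definition 5** (Keimel and Lawson [11]). A *K-category* $\mathbf K$ is a full subcategory of the $T_0$ spaces, whose objects are called *k-spaces*, with the following properties.

- **(K1)** It is closed under homeomorphism.
- **(K2)** It contains every sober space.
- **(K3)** The k-subspaces of a sober space are closed under arbitrary intersections.
- **(K4)** Preimages of k-subspaces under continuous maps between sober spaces are k-subspaces.

Fix a K-category $\mathbf K$ contained in the category $\mathbf D$ of d-spaces.

**Definition 6** ([3]). $\mathcal V_{\mathbf K}D$ is the intersection of all k-subspaces of $\mathcal V_wD$ that contain $\mathcal SD$, ordered pointwise.

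In [3] this poset is written $\mathcal V_{\mathbf K,\le}D$. Since $\mathcal V_wD$ is sober, (K2) and (K3) show that it is the least k-subspace containing $\mathcal SD$.

**Lemma 7.**

1. *A subspace of $\mathcal V_wD$ is a d-space if and only if it is a sub-dcpo of $\mathcal VD$. In particular, $\mathcal V_{\mathbf K}D$ is a sub-dcpo.*
2. *If $\varphi\colon\mathcal V_wD\to\mathcal V_wE$ is continuous and maps $\mathcal SD$ into $\mathcal V_{\mathbf K}E$, then it maps $\mathcal V_{\mathbf K}D$ into $\mathcal V_{\mathbf K}E$.*
3. *If $\nu_1,\dots,\nu_n\in\mathcal V_{\mathbf K}D$, $r_i\ge0$ and $\sum_i r_i\le1$, then $\sum_i r_i\nu_i\in\mathcal V_{\mathbf K}D$.*

*Proof.* 1) Let the subspace $Y$ be a d-space, and let $A\subseteq Y$ be directed with supremum $\rho$ in $Y$. Each $Y\cap[O>r]$ is Scott open in $Y$, so $\rho(O)>r$ implies $\alpha(O)>r$ for some $\alpha\in A$. Hence $\rho$ is the pointwise supremum of $A$. Conversely, directed suprema in a sub-dcpo $Y$ are pointwise, so each $Y\cap[O>r]$ is Scott open in $Y$.

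2) By Lemma 1 and (K4), $\varphi^{-1}(\mathcal V_{\mathbf K}E)$ is a k-subspace. It contains $\mathcal SD$, hence also $\mathcal V_{\mathbf K}D$.

3) Use induction on the number of $\nu_i$ that are not simple. If there are none, the sum is simple. Otherwise, say $\nu_1$ is not simple. The map $\rho\mapsto r_1\rho+\sum_{i>1}r_i\nu_i$ is continuous on $\mathcal V_wD$, since its value at each open set is lower semicontinuous in $\rho$. By the induction hypothesis it maps $\mathcal SD$ into $\mathcal V_{\mathbf K}D$. By 2), it maps $\nu_1$ into $\mathcal V_{\mathbf K}D$. ∎

**Theorem 8.** *For every K-category $\mathbf K\subseteq\mathbf D$, the unit, extension and strength of $\mathcal V$ restrict to $\mathcal V_{\mathbf K}$ and make it a commutative monad on $\mathbf{DCPO}$.*

*Proof.*

**Unit.** We have $\delta_x\in\mathcal SD\subseteq\mathcal V_{\mathbf K}D$.

**Extension.** Let $f\colon D\to\mathcal V_{\mathbf K}E$ be Scott-continuous. By Lemma 7(1), it is Scott-continuous as a map into $\mathcal VE$. The map $f^\dagger\colon\mathcal V_wD\to\mathcal V_wE$ is continuous, because $\nu\mapsto\int_x f(x)(O)\,d\nu$ is lower semicontinuous for each $O$. It sends $\sum_i r_i\delta_{x_i}$ to $\sum_i r_if(x_i)$, which lies in $\mathcal V_{\mathbf K}E$ by Lemma 7(3). By Lemma 7(2), it maps $\mathcal V_{\mathbf K}D$ into $\mathcal V_{\mathbf K}E$.

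**Strength.** By (J2), $\tau(x,-)$ is the extension of a Scott-continuous map $E\to\mathcal V_{\mathbf K}(D\times E)$. It therefore maps $\mathcal V_{\mathbf K}E$ into $\mathcal V_{\mathbf K}(D\times E)$.

These restrictions to sub-dcpo's are Scott-continuous. The laws of a strong monad are equations in $\eta$, $(-)^\dagger$ and $\tau$, so they are inherited from $\mathcal V$.

**Commutativity.** By Lemma 3 and (K2), $\mathcal ID$ is a k-subspace containing $\mathcal SD$. Hence $\mathcal V_{\mathbf K}D\subseteq\mathcal ID$, and likewise for $E$. Proposition 4 gives (1). ∎

The categories $\mathbf{SOB}\subseteq\mathbf{WF}\subseteq\mathbf D$ of sober spaces, well-filtered spaces and d-spaces are K-categories; see [11] for the first and last, and [12] for $\mathbf{WF}$. The three monads of [3] are
$$\mathcal M=\mathcal V_{\mathbf D},\qquad\mathcal W=\mathcal V_{\mathbf{WF}},\qquad\mathcal P=\mathcal V_{\mathbf{SOB}}.$$
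By Lemma 7(1), $\mathcal MD$ is the least sub-dcpo of $\mathcal VD$ containing $\mathcal SD$, which is how [3] first defines it.

**Corollary 9.** *$\mathcal M$, $\mathcal W$ and $\mathcal P$ are commutative monads on $\mathbf{DCPO}$, and $\mathcal SD\subseteq\mathcal MD\subseteq\mathcal WD\subseteq\mathcal PD\subseteq\mathcal ID$ for every dcpo $D$.*

*Proof.* Apply Theorem 8. The middle inclusions follow from $\mathbf{SOB}\subseteq\mathbf{WF}\subseteq\mathbf D$, and the last from Lemma 3. ∎

This completes the proof of the main theorem. With one further argument, the hypothesis on $\xi$ in Proposition 4 can be dropped.

**Theorem 10.** *Equation (1) holds for all $\nu\in\mathcal ID$, $\xi\in\mathcal VE$ and $U\in\sigma(D\times E)$. In particular, it holds on $\mathcal PD\times\mathcal VE$ and, by symmetry, on $\mathcal VD\times\mathcal PE$.*

*Proof.* See Appendix A. ∎

## Summary and Future Work

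All the monads $\mathcal V_{\mathbf K}$ are commutative for one reason: their valuations are inner, and each of two inner valuations supplies one inequality in Fubini's equation. The method does not settle whether $\mathcal V$ itself is commutative, since its first step replaces a valuation by the simple valuations below it. It would be interesting to know whether the inequality of Proposition 4 holds under a weaker condition. Any strong submonad of $\mathcal V$ whose valuations satisfy that inequality is commutative, by the same symmetry.

## Appendix A: Fubini's Equation with One Arbitrary Valuation

**Proof of Theorem 10.** By Proposition 4, only the inequality $\ge$ in (1) remains. Consider the functions
$$g(y)=\max_{1\le i\le n}s_i(U^y),\qquad\text{where } s_1,\dots,s_n\in\mathcal SD\text{ and each }s_i\le\nu .$$
They form a directed family in $\mathcal LE$. Its supremum is $y\mapsto\nu(U^y)$, by Definition 2 with $h=\chi_{U^y}$. By (J1), it suffices to prove
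$$\int g\,d\xi\le\int_x\xi(U_x)\,d\nu$$
for each such $g$.

Fix $g$, let $F$ be the finite set of points occurring in $s_1,\dots,s_n$, and let $\varepsilon>0$. For $a\in F$, the set
$$O_a=\{x\in D\mid\xi(U_a\cap U_x)>\xi(U_a)-\varepsilon\}$$
is Scott open and contains $a$. We compare $U$ with the finite union of open rectangles
$$R=\bigcup_{a\in F}O_a\times U_a .$$

**The sections $R^y$.** If $a\in F\cap U^y$, then $(a,y)\in O_a\times U_a$, so $a\in R^y$. Hence $s_i(U^y)\le s_i(R^y)\le\nu(R^y)$ for each $i$. Thus $g(y)\le\nu(R^y)$.

**The sections $R_x$.** The set $R_x$ is the union of those $U_a$ for which $x\in O_a$. For such an $a$ and any open $W\supseteq U_x$, modularity gives
$$\xi(W\cup U_a)-\xi(W)=\xi(U_a)-\xi(U_a\cap W)<\varepsilon .$$
Adjoining these sets $U_a$ to $U_x$ one at a time yields $\xi(R_x)\le\xi(U_x)+|F|\varepsilon$.

**Fubini's equation for $R$.** For nonempty $J\subseteq F$, let $Q_J$ be the rectangle $\bigcap_{a\in J}(O_a\times U_a)$. Inclusion–exclusion gives
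$$\chi_R+\sum_{|J|\text{ even}}\chi_{Q_J}=\sum_{|J|\text{ odd}}\chi_{Q_J}.$$
Both iterated integrals are additive and finite, and both take the value $\nu(O)\xi(W)$ on an open rectangle $O\times W$. So they agree on $\chi_R$.

Combining the three steps, and using $\nu(D)\le1$, we obtain
$$\int g\,d\xi\ \le\ \int_y\nu(R^y)\,d\xi\ =\ \int_x\xi(R_x)\,d\nu\ \le\ \int_x\xi(U_x)\,d\nu+|F|\varepsilon .$$
Since $F$ does not depend on $\varepsilon$, letting $\varepsilon\to0$ finishes the proof. ∎
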